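\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\HC}{\mathbf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tBr}{\widetilde{\mathrm{Br}}}
\newcommand{\CoB}{\mathrm{CoB}}
\newcommand{\PaB}{\mathrm{PaB}}
\newcommand{\GT}{\widehat{GT}}
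\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{Galois conjugate blocks have the same derived centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derived centre of an algebra is its Hochschild cochain complex, regarded as an $E_2$-algebra. Blocks of finite groups can require arbitrarily large fields of definition, even up to Morita equivalence. We prove that the derived centre of every $p$-block is nevertheless defined over $\Zp$, hence over $\Fp$, and that Galois conjugate blocks have equivalent derived centres. It follows that the versal deformation ring of a block is given by equations with coefficients in $\Zp$, and that the derived centre of a block does not determine its derived category. The proof lifts power maps on a finite group to automorphisms of a framed $E_2$-algebra. It uses elements of the absolute Galois group of $\Q$ that act trivially on the pro-$p$ completion of the framed little disks operad.
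\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group, $k$ an algebraic closure of $\Fp$, and $W$ the ring of Witt vectors of $k$. The group algebra $kG$ is defined over $\Fp$, but its blocks in general are not. Kessar \cite{Kes04} showed that bounding their fields of definition is an essential part of Donovan's conjecture. Benson--Kessar \cite{BK} then found blocks that are not Morita equivalent to their Frobenius twists, and Eisele--Livesey \cite{EL} showed that the Morita class of a block can require an arbitrarily large field.

The centre behaves differently. By a theorem of Cliff--Plesken--Weiss \cite{CPW}, the centre of every block is defined over $\Fp$. One way to see this uses the power maps
\[
\psi^\lambda\colon G\to G,\qquad g\mapsto g^\lambda,\qquad (\lambda,|G|)=1.
\]
Character theory shows that $\psi^\lambda$ induces a ring automorphism of $Z(\Z G)$. For a suitable $\lambda$ it undoes the action of Frobenius on block idempotents, and one concludes by descent.

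The centre of an algebra $B$ is the degree zero cohomology of the Hochschild cochain complex $\HC(B)$. With its cup product and braces, this complex is an $E_2$-algebra \cite{GV,MS,BF}, which we call the \emph{derived centre}. It is an invariant of the derived category \cite{Kel}, and it governs the deformations of $B$. One may therefore ask whether the derived centre of a block is rational, like the centre, or whether it detects the field of definition, like the Morita class. The argument above does not settle this. Characters give no control of the higher operations, and power maps do not commute with them. In general they do not even preserve the Gerstenhaber bracket.

\medskip

In this paper we answer the question for all finite groups and all primes. Recall that the coefficients of a block idempotent $b=\sum b_g g\in WG$ lie in a cyclotomic field. The \emph{Galois conjugates} of $B=WGb$ are the blocks with idempotents $\sum\gamma(b_g)g$, for $\gamma\in\Gal(\overline\Q/\Q)$. They include the Frobenius twists of $B$.

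\begin{thm}[Rationality of the derived centre]\label{t:main}
Let $B$ be a block of $WG$.
\begin{enumerate}
\item There is an $E_2$-algebra $R_B$ over $\Zp$ such that $W\otimes_{\Zp}R_B\simeq\HC(B)$ as $E_2$-algebras over $W$. In particular, the derived centre of $k\otimes_W B$ is defined over $\Fp$.
\item If $B'$ is Galois conjugate to $B$, then $\HC(B)\simeq\HC(B')$ as $E_2$-algebras over $W$.
\end{enumerate}
Both equivalences are realized by zigzags of quasi-isomorphisms that preserve the cup product and all braces.
\end{thm}

Because this is a statement about cochains, it controls obstructions of all orders. We deduce the following.

\begin{thm}\label{t:def}
The versal deformation ring of a block algebra of $kG$ has the form
\[
W[[t_1,\dots,t_d]]/(f_1,\dots,f_e)\qquad\text{with } f_i\in\Zp[[t_1,\dots,t_d]].
\]
Galois conjugate blocks have isomorphic versal deformation rings over $W$.
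\end{thm}

Other applications are the existence of blocks that have equivalent derived centres without being derived equivalent, and the fact that the derived centre of a twisted group algebra $k_\alpha G$ depends only on the cyclic group generated by the class $\alpha$.

The main step is to lift power maps to the chain level. In Section \ref{s:cochains} we introduce an operad $\cH$ of finite groupoids that acts on $\HC(\Zp G)$. It contains the power maps as unary operations, and it receives a map from the braid operad along which we recover the usual braces. In Section \ref{s:gt} we extend this map to ribbon braids, which makes $\HC(\Zp G)$ a framed $E_2$-algebra. We show that conjugation by a power map has the same effect on it as an element of the Grothendieck--Teichm\"uller group $\GT$. The operad $\cH$ sees the full profinite completion of the braid groups, while chains with coefficients in $\Zp$ see only the pro-$p$ completion. Inertia groups at primes other than $p$ act trivially on the latter, and this gives the following.

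\begin{thm}[Adams operations]\label{t:adams}
Let $\lambda$ be prime to $|G|$ and congruent to $1$ modulo the $p$-part of $|G|$. Then the action of $\psi^\lambda$ on the complex $\HC(\Zp G)\cong C^*(G;\Zp G)$ lifts, up to homotopy, to an automorphism $\Psi^\lambda$ of framed $E_2$-algebras.
\end{thm}

In Section \ref{s:descent} we prove this theorem, deduce the other two by descent, and give examples.

\sssec{Related work}
The closest result is the theorem of Cliff--Plesken--Weiss, which is the degree zero part of Theorem \ref{t:main}(1). Kessar \cite{Kes12} proved that Galois conjugate blocks are isotypic, which again identifies their centres. In higher degrees, Kessar--Linckelmann \cite{KL} proved that only finitely many Hilbert series occur for the Hochschild cohomology of blocks of a given defect.

Several ingredients of the proof have precedents. That Galois action raises local monodromies to a power is Fried's branch cycle argument \cite{Fri}, which also underlies the cyclotomic inertia stack of \cite{AGV}. Kontsevich \cite{Kon} proposed that the Grothendieck--Teichm\"uller group acts on Hochschild complexes. Boavida de Brito--Horel \cite{BH} used its action on $p$-adic chains of the little disks operad to prove formality results. Our operad $\cH$ is a finite analogue of the tangential automorphisms of Kashiwara--Vergne theory, and the device of an extra strand in Section \ref{s:gt} is adapted from Alekseev--Enriquez--Torossian \cite{AET}.

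Operations on $\HC(kG)$ have been described through the string topology of $BG$ by Chataur--Menichi \cite{CM}, and through braided commutative algebras by Kowalzig \cite{Kow} and Schweigert--Woike \cite{SW}. Formula \eqref{e:circ} below is a version of Kowalzig's. We prove the chain-level comparison with braces that we need. Framed $E_2$-structures for symmetric algebras were constructed in \cite{Kau,TZ}. We do not compare our framed structure with those, and Theorems \ref{t:main} and \ref{t:def} involve only the standard brace structure.

\ssec{Notation and conventions}

\sssec{}
Tensor products are over $\Zp$ unless indicated otherwise. We write $\varphi$ for the Frobenius of $W$. Operads have no nullary operations and are graded homologically, while Hochschild cochains are unnormalized and graded cohomologically. We write $\Br$ for the dg operad of homotopy G-algebras \cite{GV}, generated by the cup product and braces, and call its algebras \emph{brace algebras}. It is our model for $E_2$.

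\sssec{}\label{sss:alg}
Let $\mathcal Q$ be a dg operad over $\Zp$, and let $\Lambda$ be $\Zp$ or $W$. We write $\Alg_{\mathcal Q}(\Lambda)$ for the $\infty$-category of $\Lambda$-linear algebras over a functorial cofibrant replacement of $\mathcal Q$, with quasi-isomorphisms inverted. We omit $\Lambda$ when it is $\Zp$. We use the following standard facts \cite[Ch.~12]{Fre09}.

Restriction along a quasi-isomorphism of operads is an equivalence, compatible with passage to underlying complexes. Limits are computed on underlying complexes, and $W\otimes-$ is left adjoint to restriction of scalars. Since $\Br$ is $\Sigma$-free, every object of $\Alg_{\Br}(\Lambda)$ is represented by a brace algebra that is flat over $\Lambda$. Every equivalence between two such is represented by a zigzag of quasi-isomorphisms of flat brace algebras.

\sssec{}
For a groupoid $\mathcal G$, let $\Ch(\mathcal G)$ be the unnormalized chain complex of its nerve over $\Zp$. If the sets of morphisms are profinite, we use continuous chains:
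\[
\Ch_q(\mathcal G)=\bigoplus_{a_0,\dots,a_q}\Zp[[\Hom(a_0,a_1)\times\dots\times\Hom(a_{q-1},a_q)]].
\]
Sets of objects are always discrete. Through the shuffle map, $\Ch$ takes operads of groupoids to dg operads. It takes equivalences to quasi-isomorphisms.

\section{Hochschild cochains of a group algebra}\label{s:cochains}

\ssec{An operad of conjugations}

\sssec{}
Call a map $G^r\to G$ \emph{equivariant} if it commutes with simultaneous conjugation. We define a finite groupoid $\cH(r)$ whose objects are the equivariant maps $m\colon G^r\to G$. A morphism $m\to m'$ is a tuple $c=(c_1,\dots,c_r)$ of equivariant maps $G^r\to G$ such that
\[
\beta_c\colon G^r\to G^r,\qquad g=(g_i)\mapsto\big(c_i(g)\,g_i\,c_i(g)^{-1}\big)
\]
is bijective and $m'\beta_c=m$. Composition is given by $(c'c)_i(g)=c'_i(\beta_c g)\,c_i(g)$.

These groupoids form an operad $\cH$. Objects compose by substitution. Given morphisms $c\colon m\to m'$ and $c^j\colon m_j\to m'_j$, the $(j,i)$ component of $c\circ(c^1,\dots,c^r)$ is
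\begin{equation}\label{e:Hcomp}
(g^1,\dots,g^r)\mapsto c_j\big(m_1(g^1),\dots,m_r(g^r)\big)\,c^j_i(g^j).
\end{equation}

\sssec{}
Let $\cY$ be the category of Yetter--Drinfeld modules, that is, of $\Zp G$-modules $V=\bigoplus_{g\in G} V_g$ with $hV_g=V_{hgh^{-1}}$. The operad $\cH$ acts on $\cY$. An object $m$ gives the functor $T_m(V_1,\dots,V_r)=V_1\otimes\dots\otimes V_r$, where a tensor of elements $v_i$ of degrees $g_i$ has degree $m(g)$. A morphism $c$ acts by
\[
v_1\otimes\dots\otimes v_r\mapsto c_1(g)v_1\otimes\dots\otimes c_r(g)v_r .
\]
The composition laws of $\cH$ are those of these functors and natural transformations.

Let $A=\Zp G\in\cY$, with the conjugation action and basis elements $e_g$ of degree $g$. We have maps
\[
\pi_m\colon T_m(A,\dots,A)\to A,\quad \textstyle\bigotimes_i e_{g_i}\mapsto e_{m(g)},
\qquad
\delta_m\colon A\to T_m(A,\dots,A),\quad e_h\mapsto\sum_{m(g)=h}\bigotimes_i e_{g_i}.
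\]
Both are compatible with operadic composition and with morphisms of $\cH$. For $\delta_m$ this uses the bijectivity of $\beta_c$.

\sssec{}\label{sss:rho}
Let $\CoB$ be the operad of coloured braids. Its objects are orderings of the inputs, and its algebras are strict braided monoidal categories \cite[Ch.~5--6]{Fre17}. It is generated by an associative product and a braiding $\tau$, subject to two hexagon identities. We draw $\tau$ with the left strand passing in front. There is a map of operads
\[
\rho\colon\CoB\to\cH
\]
sending the product to $g_1g_2$ and $\tau$ to $(1,g_1)\colon g_1g_2\to g_2g_1$. Indeed, the two sides of one hexagon are $(1,1,g_1g_2)$, and those of the other are $(1,g_1,g_1)$. This is the usual braiding $v\otimes w\mapsto gw\otimes v$ of $\cY$, for $v$ of degree $g$.

\sssec{}\label{sss:kappa}
For $\lambda\in\widehat\Z^\times$, the power map $\psi=\psi^\lambda$ is an object of $\cH(1)$ that is invertible under operadic composition. Conjugation by it is the automorphism $\kappa_\lambda$ of $\cH$ given by
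\[
\kappa_\lambda(m)(g)=\psi^{-1}m(\psi g),\qquad \kappa_\lambda(c)_i(g)=c_i(\psi g),\qquad\text{where }\psi g=(g_1^\lambda,\dots,g_r^\lambda).
\]

\ssec{The action on cochains}

\sssec{}
For $V\in\cY$, let $\Gamma(V)=C^*(G;V)$ be the complex of inhomogeneous cochains, so that $\Gamma^n(V)$ consists of the maps $G^n\to V$. We extend $\Gamma$ to complexes by taking product totalizations. Let $Q$ be the tensor product of $A$ with the bar resolution of the trivial module, the latter placed in degree $1\in G$. Then $Q$ is a projective resolution of $A$ in $\cY$, and $\Gamma(V)=\Hom_\cY(Q,V)$. We identify $\Gamma(A)$ with $\HC(\Zp G)$ by sending $f$ to the Hochschild cochain
\begin{equation}\label{e:hoch}
(x_1,\dots,x_n)\mapsto f(x_1,\dots,x_n)\,x_1\cdots x_n .
\end{equation}
The power map acts on $\Gamma(A)$ through the $G$-linear map $e_g\mapsto e_{g^\lambda}$.

\sssec{}
By the Yoneda lemma, the complex
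\[
E(m)=\Hom_\cY\big(Q,T_m(Q,\dots,Q)\big)
\]
is the complex of dg natural transformations $\Gamma(V_1)\otimes\dots\otimes\Gamma(V_r)\to\Gamma(T_m(V_1,\dots,V_r))$. Since $T_m(Q,\dots,Q)$ resolves $T_m(A,\dots,A)$, we have $H_qE(m)=0$ for $q>0$ and $H_0E(m)=\Hom_\cY(A,T_m(A,\dots,A))$.

Let $K(m)\subset E(m)$ be the subcomplex that agrees with $E(m)$ in positive degrees, vanishes in negative degrees, and in degree zero consists of the chain maps lifting a scalar multiple of $\delta_m$. Taking this scalar gives a quasi-isomorphism $K(m)\to\Zp$. The complexes $K(m)$ are functorial in $m$ and closed under operadic composition. We therefore have a simplicial dg operad
\[
[q]\mapsto\bigoplus_{m_0\to\dots\to m_q}K(m_0).
\]
Let $\cO$ be its totalization. The maps $K(m)\to\Zp$ induce a quasi-isomorphism $\cO\to\Ch(\cH)$.

An element of $K(m)$, followed by $\Gamma(\pi_m)$, is an operation on $\Gamma(A)$. This operation is unchanged when the element is transported along a morphism of $\cH$. Hence $\cO$ acts on $\Gamma(A)$, with simplices of positive dimension acting by zero. We write
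\[
R\in\Alg_{\Ch(\cH)}\simeq\Alg_\cO
\]
for the resulting algebra.

\begin{lem}\label{l:inner}
For $\lambda\in\widehat\Z^\times$, there is an equivalence $\kappa_\lambda^*R\to R$ whose underlying map is $\psi^\lambda$.
\end{lem}

\begin{proof}
The map $Q\to T_\psi(Q)$ given by $z\otimes e_h\mapsto z\otimes e_{\psi^{-1}h}$ lifts $\delta_\psi$. It is an invertible cycle $u\in\cO(1)$ of degree zero, and it acts on $\Gamma(A)$ by $\psi^\lambda$. The automorphism $\theta\mapsto u^{-1}\circ\theta\circ(u,\dots,u)$ of $\cO$ lies over $\kappa_\lambda$. The action of $u$ is an isomorphism from the restriction of $\Gamma(A)$ along this automorphism to $\Gamma(A)$.
\end{proof}

\ssec{Comparison with braces}

\sssec{Recollections on braces}
We use the description of $\Br$ in \cite{MS,BF}. A basis of $\Br(r)$ is given by the sequences $u$ in the letters $1,\dots,r$ that contain every letter, have no two consecutive terms equal, and have no subsequence $ijij$ with $i\neq j$. The degree of $u$ is its length minus $r$. The differential is a signed sum of deletions of one term. The composite $u\circ_jv$ is a signed sum over the ways of cutting $v$ into consecutive overlapping segments and substituting these for the occurrences of $j$. The homology of $\Br(r)$ is isomorphic to that of the pure braid group on $r$ strands.

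Delete all letters of $u$ other than $i$ and $j$, and merge repetitions. We say that $i$ is \emph{left of} $j$ if the result is $ij$, and that $i$ is \emph{above} $j$ if it is $iji$.

The operad $\Br$ acts on every nonsymmetric operad with an associative multiplication $\mu$ \cite{GV}. The element $u(f_1,\dots,f_r)$ is a signed sum of composites along planar trees. These trees have one vertex for each $f_i$, and all other vertices are copies of $\mu$. In each of them, $i$ is an ancestor of $j$ exactly when $i$ is above $j$ in $u$, and $i$ lies to the left of $j$ exactly when it is left of $j$ in $u$.

\sssec{}
Call an ordering $\omega$ of $\{1,\dots,r\}$ \emph{admissible} for $u$ if $i$ precedes $j$ whenever $i$ is above $j$. The ordering by first occurrence is admissible.

For admissible $\omega,\omega'$, let $b_u(\omega,\omega')\colon\omega\to\omega'$ be the braid whose strands lie in parallel planes, stacked from front to back in order of first occurrence in $u$. These braids compose. They can also be described as follows: two strands cross at most once, and at each crossing the strand that is left of the other in $u$ passes in front.

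If $u'$ occurs in the differential of $u$, then the relation ``above'' can only shrink and the relation ``left of'' can only grow. So $\omega$ and $\omega'$ remain admissible, and $b_{u'}(\omega,\omega')=b_u(\omega,\omega')$.

Now suppose that $w$ occurs in $u\circ_jv$. Two letters of $v$, or two letters of $u$ other than $j$, are related in $w$ as they were before. A letter $i\ne j$ of $u$ is related to a letter of $v$ as it was to $j$, unless $j$ is above $i$. In that case $i$ is not above any letter of $v$. Hence composites of admissible orderings are admissible for $w$, and $b_w$ on such composites is $b_u\circ_jb_v$.

It follows that the symbols $u\otimes(\omega_0,\dots,\omega_q)$, with all $\omega_i$ admissible for $u$, span a simplicial dg operad. Let $\tBr$ be its totalization. There are maps of dg operads
\begin{equation}\label{e:zigzag}
\Br\longleftarrow\tBr\longrightarrow\Ch(\CoB).
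\end{equation}
The first sends $u\otimes(\omega_0)$ to $u$ and kills higher simplices. The second kills the symbols with $\deg u>0$, and for $\deg u=0$ gives the simplex with edges $b_u(\omega_{i-1},\omega_i)$.

\begin{lem}\label{l:zigzag}
Both maps in \eqref{e:zigzag} are quasi-isomorphisms.
\end{lem}

\begin{proof}
For the first, filter by the degree of $u$. For fixed $u$, the tuples of admissible orderings form a contractible simplicial set.

The source and target of the second map then have free homology of the same finite rank, so it suffices to show surjectivity on homology. The homology of $\CoB$ is the Gerstenhaber operad \cite{Coh}, which is generated in arity two. In that arity, surjectivity is clear on $H_0$. The chain $121\otimes(12)+212\otimes(21)$ has, up to sign, the same boundary as
\[
12\otimes(12,21)+21\otimes(21,12).
\]
The resulting cycle maps, up to sign, to the loop formed by two successive braidings. This loop generates $H_1$.
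\end{proof}

\sssec{}
For $f\in\Gamma^n(U)$ and $f'\in\Gamma^l(V)$, define $f\circ_if'\in\Gamma^{n+l-1}(U\otimes V)$ by
\begin{multline}\label{e:circ}
(f\circ_if')(x_1,\dots,x_{n+l-1})=\\
\sum_{s\in G}f(x_1,\dots,x_{i-1},\,s\,x_i\cdots x_{i+l-1},\,x_{i+l},\dots)\otimes (x_1\cdots x_{i-1})\cdot f'(x_i,\dots,x_{i+l-1})_s .
\end{multline}
Here the subscript $s$ denotes the component of degree $s$. For $U=V=A$, formula \eqref{e:circ} followed by multiplication becomes the usual insertion of Hochschild cochains under \eqref{e:hoch}. The constant cochain $1\in\Gamma^2(\Zp)$ is an associative multiplication $\mu$, and composites with it give the differential of $\Gamma$ by the usual formula.

\begin{lem}\label{l:braided}
Let $f,f',f''$ be cochains with values in $U,V,V'$, and let $f'$ have degree $l$. Then
\[
f\circ_i(f'\circ_jf'')=(f\circ_if')\circ_{i+j-1}f''.
\]
For $i<j$, the braiding $V\otimes V'\to V'\otimes V$ carries $(f\circ_if')\circ_{j+l-1}f''$ to $(f\circ_jf'')\circ_if'$.
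\end{lem}

\begin{proof}
Let $a=x_1\cdots x_{i-1}$, and let $z$ be the product of the arguments of $f''$. We suppress the arguments that do not change.

For the first identity, let $y$ and $y'$ be the products of the arguments of $f'$ before and after the $j$th. Both sides equal
\[
\sum_{s,t}f(\dots,sytzy',\dots)\otimes a\cdot f'(\dots,tz,\dots)_s\otimes ay\cdot f''_t .
\]
On the left side we have used that $f'_s\otimes y\cdot f''_t$ has degree $syty^{-1}$.

For the second, let $y$ be the product of the arguments of $f'$, and $y'$ the product of those lying between $f'$ and $f''$. Write $f_{s,t}=f(\dots,sy,\dots,tz,\dots)$. The two composites are
\[
\sum_{s,t}f_{s,t}\otimes a\cdot f'_s\otimes ayy'\cdot f''_t
\qquad\text{and}\qquad
\sum_{s,t}f_{s,t}\otimes asyy'\cdot f''_t\otimes a\cdot f'_s .
\]
They differ by the braiding, since $a\cdot f'_s$ has degree $asa^{-1}$.
\end{proof}

\begin{prop}\label{p:compare}
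Under the equivalence $\Alg_{\Ch(\CoB)}\simeq\Alg_{\Br}$ given by \eqref{e:zigzag}, the algebra $\rho^*R$ corresponds to the brace algebra $\HC(\Zp G)$.
\end{prop}

\begin{proof}
Let $Y$ be a planar tree with vertices labelled $1,\dots,r$ and further vertices labelled $\mu$. Let $\omega$ be an ordering of $\{1,\dots,r\}$ in which ancestors come first, and extend it to such an ordering of all vertices. Given cochains $f_i\in\Gamma(V_i)$ of the appropriate degrees, compose them along $Y$ one vertex at a time, in this order, using \eqref{e:circ}. We obtain
\[
Y_\omega(f_1,\dots,f_r)\in\Gamma\big(T_{\rho(\omega)}(V_1,\dots,V_r)\big).
\]

Any two orderings in which ancestors come first are connected by adjacent transpositions of incomparable vertices. By Lemma \ref{l:braided}, such a transposition changes the composite by a braiding, in which the left vertex passes in front. This braiding is trivial if one of the two vertices is $\mu$. So $Y_\omega$ is independent of the chosen extension, and changing $\omega$ changes it by the corresponding braid. By the first identity of the lemma, $Y\mapsto Y_\omega$ is compatible with substitution of trees into vertices.

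For $u\in\Br(r)$ and admissible $\omega$, write $u=\sum\pm Y$ as an operation on operads with multiplication, and put $u_\omega=\sum\pm Y_\omega$. It is natural in the $V_i$. It extends to complexes by the Koszul rule, with finitely many terms in each degree of the output. So $u_\omega\in E(\rho(\omega))$, and
\begin{equation}\label{e:transport}
\rho\big(b_u(\omega,\omega')\big)\,u_\omega=u_{\omega'} .
\end{equation}

Consider the identities saying that the action of $\Br$ respects differentials and composition. They hold in the free operad with multiplication on generators $f_1,\dots,f_r$, whose multilinear part has a basis of trees. Every tree in the first identity admits the ordering $\omega$, and every tree in the second admits the composite ordering. Applying $Y\mapsto Y_\omega$ gives
\begin{equation}\label{e:lift}
\partial(u_\omega)=(\partial u)_\omega,\qquad u_\omega\circ_jv_{\omega'}=(u\circ_jv)_{\omega\circ_j\omega'} .
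\end{equation}
If $\deg u=0$, then $u_\omega$ is an iterated cup product followed by a braid, so it lifts $\delta_{\rho(\omega)}$. Thus $u_\omega\in K(\rho(\omega))$ in all cases.

By \eqref{e:transport} and \eqref{e:lift}, we obtain a map of dg operads $\tBr\to\cO$. It sends $u\otimes(\omega_0,\dots,\omega_q)$ to the element $u_{\omega_0}$, placed on the simplex with edges $\rho b_u(\omega_{i-1},\omega_i)$. The square
\[
\xymatrix{\tBr\ar[r]\ar[d]&\cO\ar[d]\\ \Ch(\CoB)\ar[r]^-{\rho}&\Ch(\cH)}
\]
commutes. Finally, for $V_i=A$, the operation $u_\omega$ followed by multiplication is the usual operation $u$ on Hochschild cochains. So the actions of $\tBr$ on $\Gamma(A)$ through $\cO$ and through $\Br$ coincide.
\end{proof}

\section{Power maps and the Grothendieck--Teichm\"uller group}\label{s:gt}

\ssec{Recollections on ribbon braids}

\sssec{}
Let $\cP$ be the operad of parenthesized ribbon braids, a model for the framed little disks operad \cite{BHR}. Its objects are freely generated by a binary operation $\mu$. Its morphisms are generated by an associator $\alpha$, a braiding $\tau$, and a twist $t\in\cP(1)$. The groupoid $\cP(r)$ is connected, with vertex group $PB_r\times\Z^r$, where $PB_r$ is the pure braid group.

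The suboperad $\PaB$ generated by $\alpha$ and $\tau$ maps to $\CoB$ by forgetting parentheses, and this map is an equivalence in each arity. We write $x\in\Aut(\mu)$ for the composite of two braidings. Completing the vertex groups gives operads and maps
\[
\cP\to\hP\to\cP^{(p)},
\]
where $\hP$ is the profinite completion and $\cP^{(p)}$ the pro-$p$ completion.

\sssec{}
An element $\sigma\in\GT$ is a pair $(\lambda,f)$, with $\lambda\in\widehat\Z^\times$ and $f$ in the closed commutator subgroup of the free profinite group on two generators, satisfying Drinfeld's equations \cite{Dri}. It defines an automorphism of $\hP$ that fixes all objects and satisfies
\begin{equation}\label{e:gt}
\tau\mapsto\tau\,x^{(\lambda-1)/2},\qquad\alpha\mapsto\alpha\,f(x_{12},x_{23}),\qquad t\mapsto t^\lambda .
\end{equation}
See \cite{Hor} and \cite[\S7]{BHR}. In particular $\sigma(x)=x^\lambda$. This automorphism commutes with erasing a strand. It suffices to check this on the generators, where it holds because $f$ becomes trivial when either argument does.

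There is a homomorphism $\Gal(\overline\Q/\Q)\to\GT$ for which $\lambda$ is the cyclotomic character \cite{Dri,Iha94}. If $X,Y$ are the standard generators of the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$, the outer Galois action on that group is $X\mapsto X^\lambda$, $Y\mapsto f^{-1}Y^\lambda f$. We also use the fact that the outer action on the maximal pro-$p$ quotient is unramified outside $p$ \cite{Iha86}.

\begin{lem}\label{l:inertia}
Let $\lambda_0$ be prime to $|G|$ and congruent to $1$ modulo the $p$-part of $|G|$. There is $\sigma=(\lambda,f)\in\GT$ that acts as the identity on $\cP^{(p)}$ and has $\lambda\equiv\lambda_0\pmod{|G|}$.
\end{lem}

\begin{proof}
The cyclotomic character maps an inertia group at a prime $\ell$ onto the factor $\Z_\ell^\times$ of $\widehat\Z^\times$. So we may take $\sigma$ to be a product of elements of inertia groups at the primes $\ell\ne p$ dividing $|G|$, with $\lambda\equiv\lambda_0\pmod{|G|}$. The image of $\lambda$ in $\Zp$ is $1$.

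On the free pro-$p$ group, the automorphism $X\mapsto X$, $Y\mapsto f^{-1}Yf$ is then inner. The centralizer of a free generator is the closed subgroup it generates, so the image of $f$ has the form $Y^aX^b$. It lies in the commutator subgroup, hence $a=b=0$. By \eqref{e:gt}, $\sigma$ fixes the generators of $\cP^{(p)}$.
\end{proof}

\begin{lem}\label{l:good}
The maps $\Ch(\cP)\to\Ch(\hP)\to\Ch(\cP^{(p)})$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
This is well known; compare \cite{BH}. The group $\Pi=PB_r\times\Z^r$ is an iterated semidirect product of finitely generated free groups, with trivial actions on their abelianizations. Hence both of its completions are the iterated semidirect products of the completed free groups. By the Hochschild--Serre spectral sequence, $\Pi$ and its two completions have the same cohomology with coefficients in $\Fp$, hence in $\Q_p/\Zp$. The homology of $\Pi$ is finitely generated, so the claim follows by Pontryagin duality.
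\end{proof}

\ssec{Marked braids}

We now extend $\rho$ to a model of $\hP$ on which its compatibility with $\GT$ holds strictly.

\sssec{}
Let $\hP^+(r)$ be the groupoid $\hP(r+1)$, with strands numbered $0,\dots,r$, modulo the closed central subgroup generated by the twist of strand $0$. Erasing that strand gives a functor $d\colon\hP^+(r)\to\hP(r)$. For an object $a$ of $\hP(r)$, let
\[
a_\infty=\mu(0,a),\qquad a_i=a\circ_i\mu(0,i)\quad(1\le i\le r)
\]
be the objects in which strand $0$ is placed to the left of all of $a$, or immediately to the left of $i$.

Substituting $x$ for $\mu$ in these formulas gives automorphisms $x_\infty$ of $a_\infty$ and $x_i$ of $a_i$. Substituting a morphism $\beta\colon a\to a'$ for $a$ gives morphisms $\beta_\infty$ and $\beta_i$ lying over $\beta$. Since operadic composition is a functor,
\begin{equation}\label{e:inter}
\beta_\infty x_\infty=x_\infty\beta_\infty,\qquad\beta_ix_i=x_i\beta_i .
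\end{equation}

Let $F(a)$ be the kernel of $d\colon\Aut(a_\infty)\to\Aut(a)$. The projection $PB_{r+1}\to PB_r$ is split, with kernel free of rank $r$. So $F(a)$ is a free profinite group of rank $r$.

\sssec{}
A \emph{marking} of $a$ is a tuple $\gamma$ of morphisms $\gamma_i\colon a_i\to a_\infty$, with $d\gamma_i=\id$, such that the elements
\[
y_i=\gamma_ix_i\gamma_i^{-1}
\]
topologically generate $F(a)$. They then form a basis. The \emph{standard marking} moves strand $0$ to the left, in front of the strands preceding $i$. Its $y_i$ are Artin's generators.

Let $\tP(r)$ be the groupoid whose objects are marked objects, and whose morphisms are those of $\hP(r)$. The functor $\tP(r)\to\hP(r)$ is an equivalence.

\sssec{}\label{sss:markcomp}
Markings compose. Given $(a,\gamma)$, $(b,\varepsilon)$ and an input $j$ of $a$, put
\[
\bar\gamma_j=\gamma_j\circ_j\id_b\colon a\circ_jb_\infty\to(a\circ_jb)_\infty .
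\]
We mark $a\circ_jb$ by $\gamma_i\circ_j\id_b$ for the strands $i\neq j$ of $a$, and by $\bar\gamma_j(\id_a\circ_j\varepsilon_l)$ for the strands $l$ of $b$. To see that this is a marking, consider the homomorphisms
\begin{align*}
\mathrm{cab}&\colon F(a)\to F(a\circ_jb),& w&\mapsto w\circ_j\id_b,\\
\mathrm{ins}&\colon F(b)\to F(a\circ_jb),& w&\mapsto\bar\gamma_j(\id_a\circ_jw)\bar\gamma_j^{-1}.
\end{align*}
The new elements $y$ are the $\mathrm{cab}(y_i)$ for $i\ne j$ and the $\mathrm{ins}(y_l)$. Associativity of the operad gives
\begin{equation}\label{e:glue}
\mathrm{cab}(y_j)=\mathrm{ins}(x_\infty),\qquad\mathrm{cab}(x_\infty)=x_\infty .
\end{equation}

The composite of standard markings is standard, so for these the images of $\mathrm{cab}$ and $\mathrm{ins}$ generate $F(a\circ_jb)$. Changing $\gamma_j$ conjugates $\mathrm{ins}$ by an element in the image of $\mathrm{cab}$, so the two images generate for all markings. By \eqref{e:glue}, the new elements $y$ generate as well.

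The operad axioms for markings follow from those of $\hP$. Thus $\tP$ is an operad, and the standard markings give a map $s\colon\cP\to\tP$.

\sssec{}
Given $(a,\gamma)$ and $g\in G^r$, let $g^\gamma\colon F(a)\to G$ be the continuous homomorphism with $y_i\mapsto g_i$. Put
\[
m_\gamma(g)=g^\gamma(x_\infty).
\]
For a morphism $\beta\colon(a,\gamma)\to(a',\gamma')$, put
\[
w_i=\beta_\infty^{-1}\gamma'_i\beta_i\gamma_i^{-1}\in F(a),\qquad c_i(g)=g^\gamma(w_i).
\]
These maps $G^r\to G$ are equivariant, and the $c_i$ depend continuously on $\beta$.

\begin{prop}\label{p:rhotilde}
The assignments $(a,\gamma)\mapsto m_\gamma$ and $\beta\mapsto c$ define a map of operads $\tilde\rho\colon\tP\to\cH$. The restriction of $\tilde\rho s$ to $\PaB$ is the composite $\PaB\to\CoB\xrightarrow{\rho}\cH$.
\end{prop}

\begin{proof}
By \eqref{e:inter}, the isomorphism $F(a')\to F(a)$ given by $w\mapsto\beta_\infty^{-1}w\beta_\infty$ sends $y'_i$ to $w_iy_iw_i^{-1}$ and $x_\infty$ to $x_\infty$. The bijection that it induces on homomorphisms to $G$ is therefore $\beta_c$, and $m_{\gamma'}\beta_c=m_\gamma$. For a composite $\beta'\beta$, the $i$th word is $(\beta_\infty^{-1}w'_i\beta_\infty)w_i$, which is the composition law of $\cH$. So $\tilde\rho$ is a functor in each arity. It commutes with relabelling.

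Compatibility with operadic composition on objects is \eqref{e:glue}. On morphisms, it suffices to treat $\beta\circ_j\id_b$ and $\id_a\circ_j\beta$.

For $\beta\circ_j\id_b$, the word at a strand $i\ne j$ of $a$ is $\mathrm{cab}(w_i)$. At a strand $l$ of $b$ we have
\[
(\id_{a'}\circ_j\varepsilon_l)(\beta\circ_j\id_{b_l})(\id_a\circ_j\varepsilon_l)^{-1}=\beta\circ_j\id_{b_\infty}=\beta_j\circ_j\id_b ,
\]
so the word is $\mathrm{cab}(w_j)$.

For $\id_a\circ_j\beta$, with $\beta\colon b\to b'$, the insertion of $\beta$ commutes with each $\gamma_i$. So the word at a strand $i\neq j$ of $a$ is trivial. Moreover
\[
(\id_{a_\infty}\circ_j\beta)^{-1}(\gamma_j\circ_j\id_{b'})=\bar\gamma_j(\id_a\circ_j\beta_\infty)^{-1},
\]
so the word at a strand $l$ of $b$ is $\mathrm{ins}(w_l)$. Both cases agree with \eqref{e:Hcomp}.

We check the last assertion on generators. For the associator, all $w_i$ are trivial. We now suppress associators, and write $\tau_{ij}$ for the braiding that takes $i$ past $j$. On $\mu(1,2)$ the standard marking is $(1,\tau_{01}^{-1})$, so
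\[
y_1=\tau_{10}\tau_{01},\qquad y_2=\tau_{01}^{-1}\tau_{20}\tau_{02}\tau_{01},\qquad x_\infty=\tau_{10}\tau_{20}\tau_{02}\tau_{01}=y_1y_2 .
\]
Thus $\mu\mapsto g_1g_2$. For $\beta=\tau$ we have $\beta_\infty=\tau_{12}$, $\beta_1=\tau_{02}\tau_{12}$ and $\beta_2=\tau_{12}\tau_{10}$. The marking of the target is $(\gamma'_1,\gamma'_2)=(\tau_{02}^{-1},1)$. Hence $w_1=1$ and $w_2=y_1$, that is, $\tau\mapsto(1,g_1)$.
\end{proof}

\sssec{}
An element $\sigma=(\lambda,f)\in\GT$ acts on $\hP^+$, commutes with $d$, and fixes objects. It therefore restricts to an automorphism of each $F(a)$. It raises $x_i$ and $x_\infty$ to the power $\lambda$. Hence
\begin{equation}\label{e:sigmay}
\sigma(\gamma_ix_i\gamma_i^{-1})=\big(\sigma(\gamma_i)\,x_i\,\sigma(\gamma_i)^{-1}\big)^\lambda ,
\end{equation}
and $\sigma\gamma$ is a marking whenever $\gamma$ is. In this way $\sigma$ lifts to an automorphism of the operad $\tP$.

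\begin{prop}\label{p:equiv}
We have $\tilde\rho\circ\sigma=\kappa_\lambda\circ\tilde\rho$.
\end{prop}

\begin{proof}
Write $\psi=\psi^\lambda$. By \eqref{e:sigmay}, we have $g^{\sigma\gamma}\circ\sigma=(\psi g)^\gamma$ as homomorphisms $F(a)\to G$. Evaluating at $x_\infty$ gives $m_{\sigma\gamma}(g)^\lambda=m_\gamma(\psi g)$. The words attached to $\sigma\beta$ are the $\sigma(w_i)$, and evaluating at $w_i$ gives $g^{\sigma\gamma}(\sigma w_i)=c_i(\psi g)$. These are the formulas of \ref{sss:kappa}.
\end{proof}

\section{Adams operations and rationality}\label{s:descent}

\ssec{Adams operations}

\sssec{}
By Lemma \ref{l:good}, the map $s$ identifies $\Alg_{\Ch(\tP)}$ with the $\infty$-category of framed $E_2$-algebras. We give $\HC(\Zp G)$ the framed $E_2$-structure $\tilde\rho^*R$. By Propositions \ref{p:compare} and \ref{p:rhotilde}, its underlying $E_2$-algebra is the usual brace algebra.

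The twist $t$ acts on a homogeneous element of degree $g$ by the action of $g$. So the circle acts by rotating loops in $H^*(LBG;\Zp)=HH^*(\Zp G)$; compare \cite{BKL}. We will not need this description.

\begin{prop}\label{p:fixed}
For every $\sigma=(\lambda,f)\in\GT$, the power map $\psi^\lambda$ lifts to an equivalence of framed $E_2$-algebras
\[
\sigma^*\HC(\Zp G)\xrightarrow{\ \sim\ }\HC(\Zp G).
\]
\end{prop}

\begin{proof}
By Proposition \ref{p:equiv}, $\sigma^*\tilde\rho^*R=\tilde\rho^*\kappa_\lambda^*R$. Now apply Lemma \ref{l:inner}.
\end{proof}

\sssec{Proof of Theorem \ref{t:adams}}
Choose $\sigma$ as in Lemma \ref{l:inertia}, so that it determines the given power map on $G$. The projection $q\colon\tP\to\cP^{(p)}$ satisfies $q\sigma=q$. By Lemma \ref{l:good}, restriction along $q$ is an equivalence on algebras. So we may choose an equivalence $e\colon q^*R'\to\tilde\rho^*R$. The composite
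\[
\tilde\rho^*R\xrightarrow{\ e^{-1}\ }q^*R'=\sigma^*q^*R'\xrightarrow{\ \sigma^*e\ }\sigma^*\tilde\rho^*R
\]
is homotopic to the identity on underlying complexes. Following it by the equivalence of Proposition \ref{p:fixed} gives $\Psi^\lambda$. \qed

\ssec{Descent for blocks}

\sssec{}
We use the following form of Lang's theorem \cite[A1.2.6]{Fon}. If $M$ is a finitely generated $W$-module and $\Theta\colon M\to M$ is bijective and $\varphi$-semilinear, then $\Theta-1$ is surjective and $W\otimes M^\Theta\to M$ is an isomorphism.

\begin{lem}\label{l:lang}
Let $X\in\Alg_{\mathcal Q}(W)$ have finitely generated cohomology in each degree. Let $\Theta$ be an automorphism of the underlying $\Zp$-linear algebra that is $\varphi$-semilinear on cohomology. Let $X^\Theta$ be the equalizer of $\Theta$ and the identity in $\Alg_{\mathcal Q}(\Zp)$. Then $W\otimes X^\Theta\to X$ is an equivalence.
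\end{lem}

\begin{proof}
The underlying complex of $X^\Theta$ is the fibre of $\Theta-1$. This map is surjective on cohomology, so $H^i(X^\Theta)=H^i(X)^\Theta$. Since $W$ is flat over $\Zp$, the result follows from Lang's theorem.
\end{proof}

\sssec{}\label{sss:idem}
Write $|G|=p^an$ with $p\nmid n$. Let $b=\sum b_gg$ be a central idempotent of $WG$. For some set $I$ of irreducible characters,
\[
b_g=\frac1{|G|}\sum_{\chi\in I}\chi(1)\chi(g^{-1}).
\]
So $b_g$ lies in the cyclotomic field $\Q(\zeta_{|G|})$. It also lies in $W$, and adjoining $\zeta_{p^a}$ to $W[1/p]$ gives an extension with Galois group $(\Z/p^a)^\times$. Hence $b_g\in\Q(\zeta_n)$.

Given $\gamma\in\Gal(\overline\Q/\Q)$, choose $\lambda$ with $\gamma(\zeta_n)=\zeta_n^\lambda$ and $\lambda\equiv1\pmod{p^a}$. The formula gives $\gamma(b_g)=b_{g^\lambda}$. Writing $b^\gamma=\sum\gamma(b_g)g$, we obtain
\begin{equation}\label{e:idem}
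\psi^\lambda(b^\gamma)=b .
\end{equation}
In particular $\psi^\lambda(\varphi(b))=b$ when $\lambda\equiv p\pmod n$.

\sssec{Proof of Theorem \ref{t:main}}
The proof applies to any central idempotent $b$. Extension by zero is a quasi-isomorphism of brace algebras
\[
\HC(WGb)\times\HC(WG(1-b))\to\HC(WG)=W\otimes\HC(\Zp G).
\]
So in $\Alg_{\Br}(W)$ we have maps
\[
\HC(WGb)\xrightarrow{\ i_b\ }\HC(WG)\xrightarrow{\ r_b\ }\HC(WGb).
\]
On cohomology they are the inclusion of, and the projection onto, $b\,HH^*(WG)$.

For (2), choose $\lambda$ as in \ref{sss:idem}. The map $1\otimes\Psi^\lambda$ induces a ring automorphism of $HH^*(WG)$, which sends $b^\gamma$ to $b$ by \eqref{e:idem}. Hence
\[
r_b\circ(1\otimes\Psi^\lambda)\circ i_{b^\gamma}\colon\HC(WGb^\gamma)\to\HC(WGb)
\]
is an equivalence.

For (1), take $\lambda\equiv p\pmod n$ and $\lambda\equiv1\pmod{p^a}$. Then $\varphi\otimes\Psi^\lambda$ is a $\Zp$-linear automorphism of $\HC(WG)$. On cohomology it is $\varphi$-semilinear and fixes $b$. Hence
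\[
\Theta=r_b\circ(\varphi\otimes\Psi^\lambda)\circ i_b
\]
satisfies the hypotheses of Lemma \ref{l:lang}, and we put $R_B=\HC(B)^\Theta$.

By \ref{sss:alg}, we may take $R_B$ to be a flat brace algebra, and realize both equivalences by zigzags of flat brace algebras. Reducing modulo $p$ gives the assertion about $k\otimes_WB$. \qed

\medskip

Applying Lemma \ref{l:lang} to $\varphi\otimes\Psi^\lambda$ itself, we treat all blocks at once and retain the framing.

\begin{cor}
The framed $E_2$-algebra $\HC(WG)$ has a form over $\Zp$ whose degree zero cohomology contains every block idempotent of $WG$.
\end{cor}

\ssec{Deformations}

\sssec{}
Let $\Lambda$ be $\Zp$ or $W$, with residue field $k_0$. Let $X$ be a flat brace algebra over $\Lambda$, and put $\bar X=k_0\otimes_\Lambda X$. The bar construction $\mathrm{Bar}(X)=\bigoplus_{r\geq 0} X[1]^{\otimes_\Lambda r}$ is a dg bialgebra, with product given by the braces \cite{GV}. Its primitive elements form $X[1]$.

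Let $S$ be an Artinian local $\Lambda$-algebra with residue field $k_0$ and maximal ideal $\mathfrak m$. Consider the primitive elements $\xi\in X^2\otimes_\Lambda\mathfrak m$ of $\mathrm{Bar}(X)\otimes_\Lambda S$ that satisfy
\[
d\xi+\xi^2=0 .
\]
The grouplike elements $a=\sum_r[g|\cdots|g]$, with $g\in X^1\otimes_\Lambda\mathfrak m$, form a group. It acts on the set of such $\xi$ by
\[
\xi\mapsto a\xi a^{-1}-(da)a^{-1}.
\]
Let $\Def_X(S)$ be the set of orbits.

For $X=\HC(B)$, with the usual signs, the equation says that perturbing the product of $B\otimes_WS$ by $\xi$ gives an associative product. The action is transport of structure along $\id+g$. So $\Def_X$ is the functor of flat deformations of the algebra $k\otimes_WB$, and its hull is the versal deformation ring.

\begin{lem}\label{l:hull}
Suppose that $H^2(\bar X)$ is finite dimensional. Then $\Def_X$ has a hull $\Lambda[[t_1,\dots,t_d]]/J$. It is unchanged by quasi-isomorphisms of flat brace algebras. If $\Lambda=\Zp$, then $W[[t_1,\dots,t_d]]/(J)$ is a hull of $\Def_{W\otimes X}$.
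\end{lem}

\begin{proof}
Let $S\to S/I$ be a surjection with $\mathfrak mI=0$. Take a solution over $S/I$ and lift it arbitrarily to $\xi$. Then $d\xi+\xi^2$ lies in $\bar X^3\otimes_{k_0}I$, and it is closed by the Bianchi identity. Its class in $H^3(\bar X)\otimes_{k_0} I$ is the obstruction to lifting the solution. When it vanishes, $H^2(\bar X)\otimes_{k_0} I$ acts transitively on the lifts up to equivalence. The tangent space is $H^2(\bar X)$.

Solutions and grouplike elements commute with fibre products, and grouplike elements lift along surjections. So Schlessinger's conditions hold, and a hull exists \cite{Sch}.

Put $P=\Lambda[[t_1,\dots,t_d]]$, with maximal ideal $\mathfrak n$. Let $\xi$ be a formal deformation over $P/J$, where $J\subset\mathfrak n^2+pP$, that induces an isomorphism on tangent spaces. Consider the obstruction to lifting $\xi$ to $P/\mathfrak nJ$, computed modulo a large power of $\mathfrak n$. It is a linear map
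\[
o\colon(J/\mathfrak nJ)^*\to H^3(\bar X).
\]
For the hull constructed in \cite{Sch}, the map $o$ is injective, because $\xi$ lifts to no larger quotient of $P$.

Conversely, injectivity of $o$ implies that $\xi$ is versal. Indeed, suppose given $h\colon P/J\to S/I$ and a lift $\eta$ of $h_*\xi$ to $S$. Lift $h$ to $P\to S$. The induced map $J/\mathfrak nJ\to I$ carries the obstruction for $\xi$ to that for $h_*\xi$, which is zero. As $o$ is injective, $J$ maps to zero. Since the tangent map is surjective, we can then alter the images of the $t_i$ by elements of $I$ so that $\xi$ maps to $\eta$.

Bijectivity of the tangent map and injectivity of $o$ are preserved by quasi-isomorphisms of flat brace algebras, and by the flat extension $\Zp[[t_1,\dots,t_d]]\to W[[t_1,\dots,t_d]]$. This proves the remaining assertions.
\end{proof}

\sssec{Proof of Theorem \ref{t:def}}
Apply Lemma \ref{l:hull} to $R_B$ and to the zigzags of Theorem \ref{t:main}. \qed

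\ssec{Examples}

\sssec{Blocks that are not derived equivalent}
Benson--Kessar \cite{BK} construct blocks of $kG$ with one simple module that are not Morita equivalent to their Frobenius twists. Their basic algebras are local, and derived equivalent local algebras are Morita equivalent \cite{RZ}. A block and its Frobenius twist have isomorphic defect groups. Theorems \ref{t:main} and \ref{t:def} therefore give the following.

\begin{cor}
There are blocks with isomorphic defect groups, equivalent derived centres and isomorphic versal deformation rings that are not derived equivalent over $k$.
\end{cor}

\sssec{Twisted group algebras}
Let $\alpha\in H^2(G;k^\times)$ have order $n$, necessarily prime to $p$. There is a central extension $\widetilde G$ of $G$ by a cyclic group $Z$ of order $n$, and a faithful character $\theta$ of $Z$, such that $k_{\alpha^j}G\cong k\widetilde Ge_{\theta^j}$ for all $j$. Here $e_{\theta^j}$ is the idempotent of the character $\theta^j$. For $j$ prime to $n$, these idempotents are Galois conjugate. Since the proof of Theorem \ref{t:main} applies to any central idempotent, we obtain the following.

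\begin{cor}
The $E_2$-algebra $\HC(k_\alpha G)$ is defined over $\Fp$. Up to equivalence over $k$, it depends only on the subgroup of $H^2(G;k^\times)$ generated by $\alpha$.
\end{cor}

\sssec{Cyclic groups}
The congruence in Theorem \ref{t:adams} cannot be omitted. Let $G=\langle g\rangle$ have order $p$, and let $D$ be the derivation of $\Fp G$ with $D(g)=g$. Under \eqref{e:hoch} it is a cocycle with values in $\Fp e_1$, so it is fixed by $\psi^\lambda$. On the other hand,
\[
[D,\psi^\lambda g]=\lambda\,g^\lambda,\qquad\psi^\lambda[D,g]=g^\lambda .
\]
Thus $\psi^\lambda$ preserves the Gerstenhaber bracket only if $\lambda\equiv1\pmod p$. This agrees with Proposition \ref{p:fixed}, since $\sigma$ multiplies the bracket by $\lambda$.

\end{document}
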